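\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RG}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathbb{X}}

\begin{document}
\begin{frontmatter}
\title{A Universal Limit Theorem for Wavelet Scattering Networks of Infinite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the limiting distribution of the output of a wavelet scattering network when the depth tends to infinity and the ratio of consecutive scales is a fixed, sufficiently large integer. The activation is the modulus itself, and the wavelet is smooth and compactly supported. For a large class of stationary inputs, and a sufficiently large first scale, the normalized output converges exponentially fast in the Wasserstein metric on path space. The limit is a non-Gaussian process that does not depend on the input. In particular, it is the same for Gaussian inputs with any long-memory parameter and for Poisson inputs. Consequently, the scattering moments obey an exact exponential law with a universal base. The theorem becomes false when the modulus is replaced by its square.
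\end{abstract}

\begin{keyword}
scattering transform; non-central limit theorems; rate of convergence; renormalization; universality; Stein's method.
\MSC[2010] Primary 60F17, 60G10; Secondary 42C40, 60G18.
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper studies the random process produced by a long chain of neurons $U[s]X=|X\star\psi_s|$, where $\psi_s$ is a wavelet at scale $s$. Such chains form the scattering network of Mallat \cite{Mallat}, a mathematical model of a deep convolutional network. Statistical use of the network requires the distribution of its output, for which no closed form is available beyond the first neuron.

The problem has so far been approached by fixing the depth and letting the ratio of two consecutive scales tend to infinity. Bruna, Mallat, Bacry and Muzy \cite{BMBM} obtained the asymptotics of the second-order scattering moments of several self-similar processes. Liu, Sheu and Wu proved central and non-central limit theorems for two layers \cite{LSW1,LSW3}. To reach more layers, they replaced the modulus by its square \cite{LSW2}, which keeps the output in a finite sum of Wiener chaoses. The work of Liu \cite{Liu}, from which we start, gives Kolmogorov and Wasserstein rates for a squared envelope followed by one analytic wavelet neuron. The results on large depth known to us concern the energy of the layers \cite{Mallat,Wald,FG,Getter} and not their distribution.

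Here the ratio $r$ is fixed, the depth tends to infinity, and the modulus is kept. In Theorem \ref{thm:main}, we show that the normalized output converges exponentially fast to a process $Z_*$ that depends only on $\psi$ and $r$. Corollary \ref{cor} shows that $Z_*$ is a non-Gaussian fixed point of the neuron, and that the scattering moment of order $m$ is asymptotic to a multiple of $\lambda^m$, with $\lambda$ independent of the input. The factorization of high-order moments is also discussed in \cite{Bruna}. In Theorem \ref{thm:square}, we show that the network with squared modulus degenerates. It is therefore not a faithful substitute at large depth.

A central limit theorem for one layer does not give such a result. It places every layer within a small but fixed distance of a Gaussian process, whereas we need two networks with different inputs to approach each other. Theorem \ref{thm:contract} provides this. Its proof replaces one process by the other cell by cell, as in Lindeberg's method, and this needs test functions with three derivatives. The modulus is only Lipschitz and the input may be lattice valued. We show that the network creates the missing smoothness by itself, on a scale that shrinks geometrically with the depth.

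Several ingredients are classical. Contraction of distributional recursions underlies the contraction method \cite{RR}, and limit theorems for nonlinear hierarchical recursions appear in \cite{WW}. In those settings the summands are independent, while here they overlap and the state is a whole process. We also use Stein's argument for local dependence \cite{BKR}, an iteration of Lasota--Yorke type \cite{LY}, and the idea of integrating by parts on a smooth component of each summand \cite{BC}.

The article is organized as follows. Section \ref{sec:pre} describes the network, the inputs and the renormalization map. Section \ref{sec:main} states the main results and two key lemmas. Section \ref{sec:concl} discusses their scope, and Section \ref{sec:proof} contains the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Wavelet scattering network}

\begin{Assumption}\label{A1}
The wavelet $\psi\in C^2(\R;\mathbb C)$ is nonzero, vanishes outside $[0,1]$, and satisfies $\int\psi=0$.
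\end{Assumption}

This assumption is in force throughout. Real wavelets are allowed, and the choice of $[0,1]$ is only a normalization. Let $\psi_s=s^{-1}\psi(\cdot/s)$. For a first scale $s>0$ and an integer ratio $r$, put $s_m=sr^{m-1}$ and
\[
W_1=X\star\psi_{s_1},\qquad W_{m+1}=|W_m|\star\psi_{s_{m+1}}.
\]
Thus $|W_m|=U[s_m]\cdots U[s_1]X$. The scattering moment and the normalized output of order $m$ are
\[
\overline S_m=\E|W_m(0)|,\qquad Z_m(t)=W_m(s_mt)/\overline S_m .
\]
For continuous processes we use the Wasserstein distance
\[
d_N(Z,Z')=\inf\E\sup_{0\le t\le N}|Z(t)-Z'(t)|,
\]
where the infimum is over all couplings.

\subsection{Input processes}

For a real stationary process $X$, let $\sigma^2(X)=\lim_{N\to\infty}N^{-1}\mathrm{Var}\int_0^NX$.

\begin{Assumption}\label{A2}
The process $X$ is a real, measurable, shift-equivariant functional of the increments of a two-sided L\'evy process, has finite moments of all orders, and satisfies $\sigma(X)>0$. For each $\rho\ge1$ there is a functional $X^\rho$ of the same kind such that $X^\rho(t)$ depends only on the increments in $[t-\rho,t+\rho]$, and $\|X(0)-X^\rho(0)\|_q\le C_q/\rho$ for every $q<\infty$.
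\end{Assumption}

The process $X^{2\rho}-X^\rho$ is $4\rho$-dependent. Applying the Marcinkiewicz--Zygmund inequality to blocks of length $4\rho$ and summing over dyadic ranges gives, for $q\ge2$,
\begin{equation}\label{tail}
\Big\|\int g\,\big(X-X^\rho-\E[X-X^\rho]\big)\Big\|_q\le C_q'\rho^{-1/2}\|g\|_{L^2}.
\end{equation}
In particular, the limit defining $\sigma(X)$ exists and $\sigma(X^\rho)\to\sigma(X)$. Below, $B$ is a Brownian motion.

\begin{Lemma}\label{lem:gauss}
If $k\in L^2(\R;\mathbb C)$ is nonzero and $\int t^2|k(t)|^2dt<\infty$, then $|k\star dB|$ satisfies Assumption \ref{A2}.
\end{Lemma}

\begin{Example}\label{ex}
Let $G$ be a stationary Gaussian process whose spectral density $f_G\in L^1$ is positive and $C^1$ away from the origin, with $|f_G'(\nu)|\le C(1+|\nu|^{-1})f_G(\nu)$. This includes $f_G(\nu)=|\nu|^{\beta-1}(1+\nu^2)^{-1}$ for every long-memory parameter $\beta\in(0,1)$. Since $\widehat\psi(\nu)=O(|\nu|)$, the function $\sqrt{f_G}\,\widehat\psi(s_0\cdot)$ belongs to $H^1(\R)$. Hence the output $X=U[s_0]G$ of a first neuron satisfies Assumption \ref{A2} for every $s_0>0$. So does the number of points of a Poisson process in $[t-1,t]$.
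\end{Example}

We write $\Phi=\psi\star dB$ and $\sigma_\psi=\sigma(|\Phi|)$. By Lemma \ref{lem:gauss}, $\sigma_\psi>0$.

\subsection{Renormalization of local processes}\label{sec:ren}

One layer, followed by a normalization, is the map $\RG=\N T_r$, where
\[
T_r\xi(t)=r^{-1/2}\int\xi(x)\psi(t-x/r)\,dx,\qquad \N Z=\frac{|Z|-\E|Z(0)|}{\sigma(|Z|)}.
\]
We call $[j,j+1]$ the \emph{cell} $j$ and write $\xi_j=\int_j^{j+1}\xi$. A process is \emph{local} if its restriction to the cell $j$ is a fixed function of $(\omega_{j-1},\omega_j,\omega_{j+1})$. Here the \emph{noise} $(\omega_j)_{j\in\mathbb Z}$ is an i.i.d.\ sequence in a Polish space. Only finitely many moments will be used, and we fix $p=1000$. Let $\G$ be the class of real, centered, stationary, local processes $\xi$ with
\[
\sigma(\xi)=1,\qquad \|\xi(0)\|_p\le 8\|\Phi(0)\|_p/\sigma_\psi .
\]
A stationary local process $Z$ is \emph{$h$-standard} if $\|Z(0)\|_p\le(1+h)\|\Phi(0)\|_p$ and $|\sigma(|Z|)-\sigma_\psi|\le h\sigma_\psi$. If $Z$ is $\frac12$-standard, then $\N Z\in\G$.

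\begin{Lemma}\label{lem:clt}
As $r\to\infty$, uniformly in $\xi\in\G$, the process $T_r\xi$ converges in law to $\Phi$ in $C[0,N]$ for each $N$. Moreover, $\|T_r\xi(0)\|_p\to\|\Phi(0)\|_p$ and $\sigma(|T_r\xi|)\to\sigma_\psi$.
\end{Lemma}

Let $\X=L^2([0,2];\mathbb C)$, regarded as a real Hilbert space. The curve $v(u)=\psi(\cdot-u)$, $u\in[0,1]$, is $C^2$ in $\X$. We have
\begin{equation}\label{blocks}
T_r\xi=\sum_{j}\Psi_j(\cdot-j),\qquad \Psi_j=r^{-1/2}\int_0^r\xi(rj+x)\,v(x/r)\,dx .
\end{equation}
Given all the \emph{corridors} $\gamma_j=(\omega_{rj-1},\omega_{rj})$, the blocks $\Psi_j$ are independent, and the law of $\Psi_j$ depends only on $(\gamma_j,\gamma_{j+1})$.

Let $(\upsilon_j)$ be new i.i.d.\ uniform variables. Choose a measurable map $\Theta$ such that $\Theta(\gamma_0,\gamma_1,\upsilon_0)$ has the conditional law of $\Psi_0$ given $(\gamma_0,\gamma_1)$. Replacing each $\Psi_j$ in \eqref{blocks} by $\Theta(\gamma_j,\gamma_{j+1},\upsilon_j)$ gives a version $Z$ of $T_r\xi$ that is local for the noise $\omega_j^+=(\gamma_j,\upsilon_j)$. We call $\xi^+=\N Z$, together with this noise, a \emph{successor} of $\xi$. It has the law of $\RG\xi$. By Lemma \ref{lem:clt}, for large $r$ the process $Z$ is $\frac14$-standard, so $\xi^+\in\G$.

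\section{Main results}\label{sec:main}

The notation $\lesssim$ means an inequality up to a constant that does not depend on the depth.

\subsection{Non-central limit theorem in the depth}

\begin{Theorem}\label{thm:main}
There is $r_0=r_0(\psi)$ with the following property. For every integer $r\ge r_0$, there is a continuous stationary process $Z_*$, depending only on $\psi$ and $r$, such that for every input $X$ satisfying Assumption \ref{A2}, every sufficiently large first scale $s$, and every $N>0$,
\begin{equation}\label{rate}
d_N(Z_m,Z_*)\lesssim r^{-m/20},\qquad m\ge1 .
\end{equation}
\end{Theorem}

The threshold for $s$ may depend on $X$, $\psi$ and $r$. Both $s$ and $r$ stay fixed in \eqref{rate}.

\begin{Corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, let $\lambda=\E\big|(|Z_*|\star\psi_r)(0)\big|$.
\begin{enumerate}
\item[(a)] We have $\lambda>0$, and $\lambda^{-1}(|Z_*|\star\psi_r)(r\,\cdot)$ has the same law as $Z_*$.
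\item[(b)] There is $\Gamma=\Gamma(X,\psi,s,r)>0$ such that $\overline S_m=\Gamma\lambda^m\big(1+O(r^{-m/20})\big)$.
\item[(c)] The process $Z_*$ is not Gaussian.
\item[(d)] As $r\to\infty$, $Z_*$ converges in law to $\Phi/\E|\Phi(0)|$, and $\sqrt r\,\lambda\to\sigma_\psi$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
By Example \ref{ex}, these statements apply to the chain $U[s_m]\cdots U[s_1]U[s_0]G$ for a Gaussian process $G$ with any long-memory parameter. Asymptotically, the memory parameter affects only the constant $\Gamma$. Part (d) shows that the Gaussian limit of fixed-depth theory is the first approximation of $Z_*$.
\end{Remark}

\subsection{Contraction of the renormalization map}\label{sec:contr}

Theorem \ref{thm:main} rests on the following result, which requires no smoothness of the initial laws.

\begin{Theorem}\label{thm:contract}
For $r\ge r_0(\psi)$, all $\xi,\xi'\in\G$ and all $k\ge0$, there is a coupling of $\RG^k\xi$ and $\RG^k\xi'$, invariant under integer shifts, such that
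\[
\E\int_0^1|\RG^k\xi-\RG^k\xi'|\le r^{1-k/7}.
\]
\end{Theorem}

Its proof follows two quantities through the layers. The first measures smoothness. Put
\[
L=\lfloor r^{2/3}\rfloor,\qquad K=r^{1/6},\qquad \tau=r^{-2/3},\qquad \theta=r^{-1/15},\qquad w(z)=(1+\|z\|)^4 .
\]
A \emph{test function} is a map $f:\X\to\R$ with locally Lipschitz derivative for which
\begin{equation}\label{norms}
|f|_0=\sup\frac{|f|}{w},\qquad |f|_1=\sup\frac{\|Df\|}{w},\qquad |f|_2=\sup\frac{\|D^2f\|}{w}
\end{equation}
are finite. Here $\|D^2f(z)\|$ denotes the local Lipschitz constant of $Df$ at $z$. We also set
\[
|f|_v=\sup_{z\in\X,\,u\in[0,1]}|Df(z)v(u)|/w(z).
\]
Test functions may depend measurably on noise variables that are being held fixed.

A \emph{segment} $J$ is a set of $L$ consecutive integers in $[2,r-3]$. Let $\Psi_J$ be the part of the integral $\Psi_0$ over the cells $j$ with $\mathrm{dist}(j,J)\le1$. Let $\E_J$ denote integration over $(\omega_j)_{j\in J}$, and put $\Lambda_J=(\E_Jw(\Psi_J)^4)^{1/4}$.

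\begin{Definition}
A process $\xi\in\G$, with its noise, is \emph{$\epsilon$-regular} if for every segment $J$, every $u\in[0,1]$ with $\mathrm{dist}(ru,J)\le100L$, and every test function $f$, almost surely
\begin{equation}\label{reg}
\big|\E_J[Df(\Psi_J)v(u)]\big|\le C_0\Lambda_J\big(K|f|_0+\theta|f|_v+\tau|f|_1+\epsilon|f|_2\big).
\end{equation}
\end{Definition}

The constant $C_0$ depends only on $\psi$ and is fixed in Section \ref{sec:proof:reg}. To keep that choice non-circular, $C$ and $c$ denote positive constants that depend only on $\psi$ and not on $C_0$, while $C'$ may also depend on $C_0$.

\begin{Lemma}\label{lem:reg}
Let $r\ge r_0(\psi)$. Every $\xi\in\G$ is $r^{-1/6}$-regular. If $\xi$ is $\epsilon$-regular with $0<\epsilon\le r^{-1/6}$, then each of its successors is $r^{-1/3}\epsilon$-regular.
\end{Lemma}

The second quantity measures distance. For $\xi,\xi'\in\G$ that are local for the same noise, let
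\[
V_j=\int_j^{j+1}|\xi-\xi'|,\qquad a_j=\int_j^{j+1}(|\xi|+|\xi'|),\qquad \delta(\xi,\xi')=\E\Big[V_0\Big(1+\sum_{|j|\le2}a_j^2\Big)\Big].
\]
We always have $\delta\le C$.

\begin{Lemma}\label{lem:contr}
Let $r\ge r_0(\psi)$. Suppose that $\xi,\xi'\in\G$ are local for the same noise and are both $\epsilon$-regular, with $0<\epsilon\le r^{-1/6}$. Then they have successors with a common noise such that
\[
\delta(\xi^+,\xi'^+)\le C'\big(r^{-1/6}\delta(\xi,\xi')+r^{2/3}\epsilon\big).
\]
\end{Lemma}

\subsection{The squared modulus}

Theorem \ref{thm:main} has no analogue for the neurons $U^2[s]$, even for white noise input.

\begin{Theorem}\label{thm:square}
Let $r\ge r_0(\psi)$, $\widetilde W_1=\psi\star dB$ and $\widetilde W_{m+1}=|\widetilde W_m|^2\star\psi_{r^m}$. Then $\widetilde W_m(0)/\E|\widetilde W_m(0)|\to0$ in probability as $m\to\infty$.
\end{Theorem}

By Brownian scaling, the same holds for any first scale.

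\section{Concluding remarks}\label{sec:Conclusion}\label{sec:concl}

Along a geometric sequence of well separated scales, the scattering network forgets the law of its input at an exponential rate and settles on a non-Gaussian fixed point. The linear growth of the modulus matters here. It keeps the moments of the normalized layers bounded, whereas the square doubles the polynomial degree at every layer.

We note the limits of the results. The threshold $r_0$ is not explicit and may be large, and we prove nothing for small ratios. The exponent in \eqref{rate} has not been optimized. Compact support of $\psi$ is used to make the blocks conditionally independent, so exactly analytic wavelets are not covered. Assumption \ref{A2} also leaves out inputs whose amplitude has long memory, such as the squared envelopes of \cite{Liu}. These cases remain open.

\section{Proofs}\label{sec:proof}

Throughout, $r$ is large in terms of $\psi$. We often use the following consequence of the Marcinkiewicz--Zygmund inequality: for $\xi\in\G$, the part of $\Psi_0$ coming from any set of cells has $L^p$ norm at most $C$.

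\subsection{Proof of Lemma \ref{lem:gauss}}

Truncating $k$ to $[-\rho,\rho]$ gives the required approximations. It remains to show that $\sigma(|G|)>0$ for $G=k\star dB$. After multiplying $k$ by a unimodular constant, the real and imaginary parts $G_1(0)$ and $G_2(0)$ are independent. Discard one of them if it vanishes.

The modulus is even in each coordinate and strictly increasing in its absolute value. Hence the second chaos component of $|G(t)|$ is $\sum_ih_i(G_i(t)^2-\E G_i(t)^2)$ with $h_i>0$. Its covariance function is
\[
2\sum_{i,j}h_ih_j\,\mathrm{Cov}(G_i(0),G_j(t))^2,
\]
which is nonnegative, continuous, and positive at $t=0$. Orthogonality of the chaoses gives $\sigma(|G|)>0$.

\subsection{Proof of Lemma \ref{lem:clt}}

Consider any sequences $r\to\infty$ and $\xi\in\G$. The covariance of $\xi$ is bounded by $C$, is supported in $[-3,3]$, and has integral one. So the covariances of the real and imaginary parts of $T_r\xi$ converge to those of $\Phi$.

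Each $T_r\xi(t)$ is a sum of $O(r)$ centered $2$-dependent variables of size $O(r^{-1/2})$ in $L^p$. The central limit theorem for $m$-dependent arrays \cite{Berk} gives convergence of the finite-dimensional distributions. Joint cumulants of order $3\le l\le p$ are $O(r^{1-l/2})$, so the $p$-th moment converges. The bound $\E\|T_r\xi\|^2_{H^1[0,N]}\le CN$ gives tightness. Finally,
\[
\sigma^2(|T_r\xi|)=\int_{-3}^3\mathrm{Cov}(|T_r\xi(0)|,|T_r\xi(t)|)\,dt
\]
converges by uniform integrability and dominated convergence.

\subsection{A smoothing estimate}

Let $\xi,\xi'\in\G$ be local for the same noise and $\epsilon$-regular. Fix an integer $x\in[10,r-10]$, write $v=v(x/r)$, and define
\[
H=r^{-1/2}\int_0^{x-4}\xi'(y)v(y/r)\,dy+r^{-1/2}\int_{x+5}^{r}\xi(y)v(y/r)\,dy .
\]
We call $\omega_{x-3},\dots,\omega_{x+3}$ the \emph{inner noise}. The variable $H$ does not depend on it. For a real function $\eta\in L^1[x-4,x+5]$, put
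\[
\Delta(\eta)=r^{-1/2}\int\eta(y)v(y/r)\,dy,\qquad a=\int|\eta|,\qquad b=\int\eta .
\]
Then $\Delta(\eta)=r^{-1/2}bv+O(r^{-3/2}a)$.

\begin{Lemma}\label{lem:smooth}
There are a $\sigma$-field $\OO$ and an $\OO$-measurable variable $\Lambda\ge\E[w(H)\mid\OO]$ with $\|\Lambda\|_4\le C'$, for which the following holds. The field $\OO$ is generated by a set of noise variables that contains $\gamma_0,\gamma_1,\omega_{x\pm4},\omega_{x\pm5}$ and no inner noise. For a test function $f$, possibly depending on $(\gamma_0,\gamma_1)$, let $F(z)=\E[f(H+z)\mid\OO]$ and $[f]=|f|_1+\epsilon|f|_2/\tau$. Then, for all $\eta$,
\begin{equation}\label{sm1}
|DF(\Delta(\eta))v-DF(0)v|\le\Lambda(1+a)^5\big(r^{-1/3}|f|_1+\epsilon|f|_2\big).
\end{equation}
Moreover, there are $\OO$-measurable $\alpha_0,\alpha_1$ with $|\alpha_0|+r^{1/3}|\alpha_1|\le\Lambda[f]$ such that, whenever $a\le\sqrt r$,
\begin{equation}\label{sm2}
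|DF(\Delta(\eta))v-\alpha_0-\alpha_1b|\le\Lambda\tau[f](1+a^2).
\end{equation}
\end{Lemma}

\begin{proof}
Fill $[2,r-3]$ with consecutive segments separated by gaps of two integers, and discard those that meet $[x-5,x+5]$. Assign the others cyclically to $20$ groups. Every point of $[0,r]$ is within $100L$ of a segment from each group. Let $\OO$ be generated by all the noise other than the inner noise and the noise in the retained segments. Then $H=H^0+\sum_J\Psi_J$, where $H^0$ is $\OO$-measurable and the $\Psi_J$ are independent given $\OO$. Each $\Psi_J$ is formed from only one of $\xi$ and $\xi'$.

Only four cells of each $\Psi_J$ depend on $\OO$. Let $\zeta$ be the sum of $r^{-1/2}\E[a_j^{16}\mid\OO]^{1/16}$ over these cells. There are $O(r^{1/3})$ of them, so $\|\zeta\|_p\le C$. Every sum $\Sigma$ of some of the $\Psi_J$ satisfies $\E[w(\Sigma)^4\mid\OO]^{1/4}\le C(1+\zeta)^4$.

Let $P_if(z)=\E[f(z+\Sigma_i)\mid\OO]$, where $\Sigma_i$ is the sum over the $i$-th group. Since $w(z+z')\le w(z)w(z')$, the operator $P_i$ multiplies each of the four norms by at most $C(1+\zeta)^4$. Given $u$, apply \eqref{reg} to a segment of the group near $ru$, after averaging over the other segments of the group. This gives
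\[
|P_if|_v\le C'(1+\zeta)^8\big(K|f|_0+\theta|f|_v+\tau|f|_1+\epsilon|f|_2\big).
\]
We iterate this ten times and use $\theta^{10}=\tau$ and $|f|_v\le C|f|_1$. Both $P=P_1\cdots P_{10}$ and $P'=P_{11}\cdots P_{20}$ then satisfy
\begin{equation}\label{LY}
|Pf|_v\le C'(1+\zeta)^{80}\big(K|f|_0+\tau|f|_1+\epsilon|f|_2\big).
\end{equation}
We have $F=PP'f(H^0+\cdot)$. From now on $\Lambda=C'(1+\zeta)^{160}w(H^0)$, with $C'$ enlarged as needed. This variable is bounded in $L^4$ by the choice of $p$.

Write $\partial_zf=f(\cdot+z)-f$. Then $|\partial_zf|_0\le\|z\|w(z)|f|_1$, and $\partial_z$ multiplies the other norms by at most $2w(z)$. Differences commute with $P$ and $P'$, so \eqref{LY} gives
\begin{equation}\label{diff}
|\partial_zF|_v\le\Lambda w(z)\big((K\|z\|+\tau)|f|_1+\epsilon|f|_2\big).
\end{equation}
As $Kr^{-1/2}=r^{-1/3}$, this proves \eqref{sm1}.

Next let $z=\beta v$ with $|\beta|\le r^{-1/2}$. For such $z$ we have $|\partial_zg|_0\le C|\beta||g|_v$ for every test function $g$. Apply \eqref{LY} to $P$ acting on $\partial_z\partial_zP'f$, and then to $P'$ acting on $\partial_zf$. We obtain
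\begin{equation}\label{diff2}
|\partial_z\partial_zF|_v\le\Lambda\big(K|\beta|(K|\beta|+\tau)+\tau\big)[f]\le3\Lambda\tau[f],
\end{equation}
because $K^2/r=\tau$.

Let $\phi(t)=DF(r^{-1/2}tv)v$, and let $\phi_1=\phi\star k$ for a smooth even probability density $k$ supported in $[-1,1]$. The functions $\phi_1-\phi$ and $\phi_1''$ are the integrals of $\frac12(\phi(t+y)+\phi(t-y)-2\phi(t))$ against $k(y)$ and $k''(y)$, respectively. By \eqref{diff2}, both are $O(\Lambda\tau[f])$ for $|t|\le\sqrt r$.

Put $\alpha_0=\phi_1(0)$ and $\alpha_1=\phi_1'(0)$. The bound on $\alpha_0$ is immediate, and the bound on $\alpha_1$ follows from \eqref{diff}. Taylor's formula gives \eqref{sm2} with $\phi(b)$ in place of $DF(\Delta(\eta))v$. By \eqref{diff}, these two numbers differ by $O(\Lambda\tau[f])$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reg}}\label{sec:proof:reg}

Taylor's formula with step $v(u)/K$ gives $|f|_v\le C(K|f|_0+K^{-1}|f|_2)$. This proves the first assertion when $C_0\ge C$. The second assertion is proved in three steps.

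\medskip\noindent$\bullet$ {\it Integration by parts for one block.}
Let
\[
e=\int_0^1v(u)\,du=\psi\star1_{[0,1]},\qquad R=r^{-1/2}\sum_{x=10}^{r-10}\xi_x .
\]
Note that $e\ne0$. We claim that for every test function $f$ depending on $(\gamma_0,\gamma_1)$,
\begin{equation}\label{stein}
\big|\E[Rf(\Psi_0)]-\E[Df(\Psi_0)e]\big|\le C'\mathcal E,\qquad \mathcal E=r^{-1/3}\big\||f|_1\big\|_2+\epsilon\big\||f|_2\big\|_2 .
\end{equation}
Use Lemma \ref{lem:smooth} with $\xi'=\xi$ and $\eta=\xi$, so that $\Psi_0=H+\Delta(\eta)$. The variable $\xi_x$ is centered and independent of $\OO$. Moreover, $\E[\xi_xb\mid\OO]=1$. Indeed, the cells within distance $2$ of $x$ depend only on the inner noise and contribute $\sigma^2(\xi)=1$, while $\xi_x$ is independent of $\OO$ and the other cells taken together.

By \eqref{sm1} and H\"older's inequality,
\begin{align*}
\E[\xi_xf(\Psi_0)]&=\E\big[\xi_x\big(F(\Delta(\eta))-F(0)\big)\big]=r^{-1/2}\big(\E[DF(0)v]+O(C'\mathcal E)\big),\\
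\E[Df(\Psi_0)v]&=\E[DF(\Delta(\eta))v]=\E[DF(0)v]+O(C'\mathcal E).
\end{align*}
Summing over $x$ and using $r^{-1}\sum_xv(x/r)=e+O(1/r)$ proves \eqref{stein}.

We may replace $R$ by $\overline R=\E[R\mid\gamma_0,\gamma_1,\Psi_0]$, which satisfies $\|\overline R\|_2\le C$. Then \eqref{stein} involves only the law of $(\gamma_0,\gamma_1,\Psi_0)$, so it holds on the probability space of any successor. There $f$ may depend on all the corridors and on all the $\upsilon_j$ with $j\neq0$, since the additional variables are independent of $(\gamma_0,\gamma_1,\upsilon_0)$.

\medskip\noindent$\bullet$ {\it Passing through the modulus.}
Let $\xi^+=(|Z|-\mathsf m)/\sigma$ be a successor, and let $Y$ be the restriction of $Z$ to $[0,2]$. Then $Y=\Psi_0+Y^0$, where $Y^0$ does not depend on $\upsilon_0$. Outside $[0,2]$, the process $Z$ does not depend on $\upsilon_0$. Let $\E_0$ denote integration over $\upsilon_0$.

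Fix a smooth function $\chi:\X\to[0,1]$ of $\|z-e\|^2$ with $\chi(e)=1$, supported in a ball on which $\|z-e\|_{L^1}\le\|e\|_{L^1}/4$. The point $e$ lies in the Cameron--Martin space of $\Phi|_{[0,2]}$, hence in the support of its law. So Lemma \ref{lem:clt} gives $\E\chi(Y)\ge c$.

Put $\mu=r^{1/12}\epsilon\le r^{-1/12}$ and $A(z)=(\mu^2+|z|^2)^{1/2}$ for $z\in\mathbb C$. Acting pointwise, $A$ is a map from $\X$ to $L^1[0,2]$ whose derivative is bounded by $C$ and is $C/\mu$-Lipschitz.

Let $\varphi$ be a function on the real space $L^1[0,2]$, with norms defined as in \eqref{norms}. It may depend on all the new noise except $\upsilon_0$. Write $\varphi(\xi^+)$ for its value at the restriction of $\xi^+$ to $[0,2]$, and put $\overline\varphi=\E_0\varphi(\xi^+)$. We apply \eqref{stein} to
\[
f(z)=\chi(z+Y^0)\Big[\varphi\Big(\frac{A(z+Y^0)-\mathsf m}{\sigma}\Big)-\overline\varphi\Big].
\]
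On the support of $\chi$, the argument of $\varphi$ is bounded by $C$. With $\Xi=\E_0(1+\|\xi^+\|_{L^1[0,2]})^5$, which is bounded in $L^4$, we therefore have
\[
|f|_1\le C\,\Xi\,|\varphi|_1,\qquad |f|_2\le C\,\Xi\,\big(|\varphi|_1/\mu+|\varphi|_2\big).
\]
In the resulting estimate we replace $(A(Y)-\mathsf m)/\sigma$ by $\xi^+$ in the arguments of $\varphi$ and $D\varphi$. These differ by at most $C\mu$ in $L^1$, so the cost is at most $C\mu(\||\varphi|_1\|_2+\||\varphi|_2\|_2)$. Define
\[
\mathsf s^0=\chi(Y)\overline R-D\chi(Y)e,\qquad \mathsf q^0=\sigma^{-1}\chi(Y)\,\nabla A(Y)\cdot e .
\]
Since $\E[(\varphi(\xi^+)-\overline\varphi)\mathsf s^0]=\E[\varphi(\xi^+)(\mathsf s^0-\E_0\mathsf s^0)]$, we have obtained an approximate integration by parts along $\mathsf q^0$, with a centered weight.

This direction does not degenerate. By convexity, pointwise on $[0,2]$,
\[
\nabla A(Y)\cdot e\ge A(Y)-A(Y-e)\ge|e|-2|Y-e|-\mu .
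\]
Hence $t=\E\int_0^2\mathsf q^0\ge c$. Put $\mathsf s_0=(\mathsf s^0-\E_0\mathsf s^0)/t$ and $\mathsf q_0=\mathsf q^0/t$, and let $\mathsf s_j,\mathsf q_j$ be their shifts by $j$. They depend only on $\omega^+_{j-1},\dots,\omega^+_{j+2}$, and
\[
\E\mathsf s_j=0,\qquad \|\mathsf s_j\|_2\le C,\qquad \int|\mathsf q_j|\le C,\qquad \E\int\mathsf q_j=1 .
\]
For every $\varphi$ on $L^1[j,j+2]$ that does not depend on $\upsilon_j$, we have shown that
\begin{equation}\label{cell}
\big|\E[D\varphi(\xi^+)\mathsf q_j]-\E[\varphi(\xi^+)\mathsf s_j]\big|\le C'\Big(r^{-1/12}\big\||\varphi|_1\big\|_4+r^{1/12}\epsilon\big\||\varphi|_2\big\|_4\Big).
\end{equation}

\medskip\noindent$\bullet$ {\it Summing over a segment.}
Now $J$, $\Psi_J$ and $\Lambda_J$ refer to $\xi^+$ and its noise. Let $u$ and $f$ be as in \eqref{reg}, and let $J'$ be $J$ with three integers removed at each end. Choose weights $g_j$, $j\in J'$, affine in $j$, with $\sum g_j=1$ and $\sum jg_j=ru$. Since $\mathrm{dist}(ru,J)\le100L$, we have $|g_j|\le C/L$. Taylor's formula gives
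\[
\Big\|\sum g_jv(j/r)-v(u)\Big\|\le C(L/r)^2\le C\tau .
\]
Freeze the noise outside $J$. For $j\in J'$, let $\Psi_J^{(j)}$ be $\Psi_J$ with the interval $[j,j+2]$ omitted, and apply \eqref{cell} to
\[
\varphi_j(\eta)=f\Big(\Psi_J^{(j)}+r^{-1/2}\int_j^{j+2}\eta(y)v(y/r)\,dy\Big).
\]
Its norms satisfy
\[
|\varphi_j|_1\le Cr^{-1/2}w(\Psi_J^{(j)})|f|_v,\qquad |\varphi_j|_2\le Cr^{-1}w(\Psi_J^{(j)})|f|_2,
\]
and $\E_Jw(\Psi_J^{(j)})^4\le C\Lambda_J^4$. Multiplying by $\sqrt r\,g_j$ and summing yields
\begin{equation}\label{par}
\big|\E_J[Df(\Psi_J)\mathsf Q]-\E_J[f(\Psi_J)\mathsf S]\big|\le C'\Lambda_J\big(r^{-1/12}|f|_v+r^{-5/12}\epsilon|f|_2\big),
\end{equation}
where $\mathsf S=\sqrt r\sum g_j\mathsf s_j$ and $\mathsf Q=\sum g_j\int\mathsf q_j(y)v(y/r)\,dy$.

The variables $\mathsf s_j$ and $t_j=\int\mathsf q_j-1$ are centered and $3$-dependent, and they depend only on the noise in $J$. Hence $\|\mathsf S\|_2\le C\sqrt{r/L}\le CK$. Also,
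\[
\mathsf Q=v(u)+\Big(\sum g_jt_j\Big)v(u)+\sum g_jt_j\big(v(j/r)-v(u)\big)+O(\tau).
\]
The first sum has $L^2$ norm at most $CL^{-1/2}\le Cr^{-1/3}$. The second has $L^2$ norm at most $CL^{-1/2}L/r\le C\tau$. By \eqref{par} and the Cauchy--Schwarz inequality,
\[
\big|\E_J[Df(\Psi_J)v(u)]\big|\le\Lambda_J\big(CK|f|_0+C'r^{-1/12}|f|_v+C\tau|f|_1+C'r^{-5/12}\epsilon|f|_2\big).
\]
The constants $C$ here and in the first assertion do not depend on $C_0$. We fix $C_0\ge1$ larger than both. We then take $r$ so large that $C'r^{-1/12}\le\theta$ and $C'r^{-5/12}\le r^{-1/3}$. This gives \eqref{reg} for $\xi^+$, with $r^{-1/3}\epsilon$ in place of $\epsilon$.

\subsection{Proof of Lemma \ref{lem:contr}}

Write $\delta=\delta(\xi,\xi')$ and $\mu=\epsilon/\tau$. We may assume $\mu\le1$, since otherwise the assertion is trivial.

\medskip\noindent$\bullet$ {\it Choice of the successors.}
Let $\Psi_j,\Psi_j'$ be the blocks of $\xi,\xi'$, and put
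\[
\kappa=1+\sum_{1\le|j|\le3}\E\big[\|\Psi_j\|^2+\|\Psi_j'\|^2\mid\gamma_0,\gamma_1\big],\qquad \iota(z)=(\kappa+\|z\|^2)z .
\]
Taking the inner product with $z-z'$ shows that
\[
\|\iota(z)-\iota(z')\|\ge\tfrac12\|z-z'\|\big(\kappa+\|z\|^2+\|z'\|^2\big).
\]
Given $(\gamma_0,\gamma_1)$, couple the conditional laws of $\Psi_0$ and $\Psi_0'$ so as to minimize the expectation of $\|\iota(\Psi_0)-\iota(\Psi_0')\|$. The coupling can be chosen measurably \cite[Corollary 5.22]{Villani} and realized as a function of $(\gamma_0,\gamma_1,\upsilon_0)$. Using the same function in every block defines successors with a common noise.

Let $\mathcal D$ be the expected minimal cost. Given $(\gamma_0,\gamma_1)$, the new block $0$ is independent of the other blocks. Hence the new blocks satisfy
\[
\E\Big[\|\Psi_0-\Psi_0'\|\Big(1+\sum_{|j|\le3}\big(\|\Psi_j\|^2+\|\Psi_j'\|^2\big)\Big)\Big]\le2\mathcal D .
\]
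Let $Z,Z'$ be the coupled versions of $T_r\xi,T_r\xi'$. Their restrictions to the cell $j$ involve only the blocks $j-1$ and $j$. Moreover, $\sigma^2(|Z|)=\sum_{|j|\le2}\mathrm{Cov}(\int_0^1|Z|,\int_j^{j+1}|Z|)$. So the means of $|Z|$ and $|Z'|$ differ by at most $C\mathcal D$, and so do $\sigma(|Z|)$ and $\sigma(|Z'|)$. The last two numbers are at least $\sigma_\psi/2$. It follows that $\delta(\xi^+,\xi'^+)\le C\mathcal D$.

\medskip\noindent$\bullet$ {\it Reduction to test functions.}
By Kantorovich duality, $\mathcal D$ is the supremum of $\E[g(\iota(\Psi_0))-g(\iota(\Psi_0'))]$ over bounded $1$-Lipschitz functions $g$ that depend on $(\gamma_0,\gamma_1)$. These can be selected from a fixed countable family, and the expectation can be computed on the original probability space.

The Lasry--Lions regularization \cite{LL} of a bounded $1$-Lipschitz function $g$ on a Hilbert space is a $1$-Lipschitz function $g_\mu$ with $|g-g_\mu|\le\mu$ and with $C/\mu$-Lipschitz derivative. For $f=g_\mu\circ\iota$,
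\begin{equation}\label{growth}
\|Df(z)\|\le3(\kappa+\|z\|^2),\qquad |f|_2\le C\kappa^2/\mu,\qquad [f]\le C\kappa^2 .
\end{equation}
Since $\mu=r^{2/3}\epsilon$, it suffices to prove that
\begin{equation}\label{goal}
|\E[f(\Psi_0)-f(\Psi_0')]|\le C'r^{-1/6}\delta .
\end{equation}

\medskip\noindent$\bullet$ {\it Replacement of one cell.}
For $0\le x\le r$, let $H_x$ be the block formed from $\xi'$ on $[0,x]$ and from $\xi$ on $[x,r]$. Thus $H_0=\Psi_0$ and $H_r=\Psi_0'$.

Suppose first that $x<10$ or $x>r-10$. By \eqref{growth},
\[
|f(H_x)-f(H_{x+1})|\le Cr^{-1/2}V_x\big(\kappa+\|H_x\|^2+\|H_{x+1}\|^2\big).
\]
The cells at distance at least $3$ from $x$ are independent of $V_x$, and the others are accounted for by the weight in $\delta$. Therefore $\E[V_x(\|H_x\|^2+\|H_{x+1}\|^2)]\le C\delta$. The same argument gives $\E[V_x\kappa]\le C\delta$, because $V_x$ is conditionally independent of the blocks $j\ne0$ given $(\gamma_0,\gamma_1)$. These values of $x$ contribute at most $Cr^{-1/2}\delta$ in total.

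Now let $10\le x\le r-10$ and use Lemma \ref{lem:smooth}. We have $H_x=H+\Delta(\eta)$ and $H_{x+1}=H+\Delta(\eta')$, where $\eta$ and $\eta'$ differ only on the cell $x$. Let $b,b'$ be their integrals, and put
\[
V=b-b'=\xi_x-\xi_x',\qquad \bar a=\sum_{|y-x|\le4}a_y .
\]
For every convex combination $\tilde\eta$ of $\eta$ and $\eta'$,
\[
\Big|DF(\Delta(\tilde\eta))v-\alpha_0-\alpha_1\int\tilde\eta\Big|\le C\Lambda\kappa^2\tau(1+\bar a^2).
\]
If $\bar a\le\sqrt r$, this is \eqref{sm2}. If $\bar a>\sqrt r$, each term is bounded separately. Indeed, \eqref{growth} gives $\|DF(\Delta(\tilde\eta))\|\le C\Lambda\kappa(1+\bar a^2/r)$, and we have $1\le\tau\bar a^2$ and $r^{-1/3}\bar a\le\tau\bar a^2$.

Since $\Delta(\eta)-\Delta(\eta')=r^{-1/2}Vv+O(r^{-3/2}V_x)$, integration along the line from $\eta'$ to $\eta$ gives
\begin{multline}\label{lind}
F(\Delta(\eta))-F(\Delta(\eta'))=r^{-1/2}V\Big(\alpha_0+\alpha_1\frac{b+b'}2\Big)\\
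+O\big(r^{-1/2}\tau\Lambda\kappa^2V_x(1+\bar a^2)\big).
\end{multline}
The expectation of the left side is $\E[f(H_x)-f(H_{x+1})]$.

The main term in \eqref{lind} has mean zero. First, $\E[V\mid\OO]=0$. Second, $V$ is independent of $\OO$ and the cells at distance $3$ or $4$ taken together, while the nearer cells depend only on the inner noise. By joint invariance under integer shifts, the mixed covariances cancel in
\begin{align*}
\E[V(b+b')\mid\OO]&=\E\Big[(\xi_x-\xi_x')\Big(\xi_x+\xi_x'+2\sum_{l=1}^2(\xi'_{x-l}+\xi_{x+l})\Big)\Big]\\
&=\sigma^2(\xi)-\sigma^2(\xi')=0 .
\end{align*}
The same two independence properties give $\E[\Lambda\kappa^2V_x(1+\bar a^2)]\le C'\delta$. Summing \eqref{lind} over $x$ gives at most $C'r^{1/2}\tau\delta=C'r^{-1/6}\delta$. This proves \eqref{goal}.

\subsection{Proof of Theorem \ref{thm:contract}}

Realize $\xi$ and $\xi'$ independently, so that both are local for the product noise. Apply Lemmas \ref{lem:reg} and \ref{lem:contr} alternately. After $k$ steps, the two processes are $r^{-1/6-k/3}$-regular, and their distance $\delta_k$ satisfies
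\[
\delta_0\le C,\qquad \delta_{k+1}\le C'r^{-1/6}\delta_k+C'r^{1/2-k/3}.
\]
For large $r$, induction gives $\delta_k\le r^{1-k/7}$.

\subsection{Proof of Theorem \ref{thm:main}}

\noindent$\bullet$ {\it Construction of the limit.}
The class $\G$ contains $\N\Phi$, and
\begin{equation}\label{sup}
\sup_{[0,N]}|T_r\xi-T_r\xi'|\le r^{-1/2}\|\psi\|_\infty\int_{-r}^{rN}|\xi-\xi'| .
\end{equation}
Theorem \ref{thm:contract} with $\xi'=\RG\xi$ shows that the laws of $T_r\RG^k\xi$ form a Cauchy sequence for every $d_N$. Applied to arbitrary pairs, it shows that the limit does not depend on $\xi$. So there is a continuous stationary process $\widehat Z$ with
\begin{equation}\label{hat}
\sup_{\xi\in\G}d_N(T_r\RG^k\xi,\widehat Z)\lesssim r^{-k/7}.
\end{equation}
By Lemma \ref{lem:clt}, $\E|\widehat Z(0)|>0$. We define $Z_*=\widehat Z/\E|\widehat Z(0)|$.

\medskip\noindent$\bullet$ {\it Truncated inputs.}
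Let $W_k^{(j)}$ be the output of layer $k$ for the input $X^{s_j/4}$. Then
\begin{equation}\label{trunc}
\|W_k^{(j)}(0)-W_k(0)\|_p\le C_X\|\psi\|_{L^1}^k/s_j ,
\end{equation}
where $C_X$ depends only on $X$. The value $W_j^{(j)}(s_jt)$ depends only on the increments of the L\'evy process in $s_j[t-\frac32,t+\frac12]$. So $W_j^{(j)}(s_j\cdot)$ is local, with $\omega_i$ the increments in $s_j[i-\frac12,i+\frac12]$. Define recursively
\[
n_1=\sigma(X)s^{-1/2},\qquad Y_j=W_j^{(j)}(s_j\cdot)/n_j,\qquad n_{j+1}=n_j\,\sigma(|Y_j|)\,r^{-1/2}.
\]
Since $\int\psi=0$, we have $T_r\N Y_j=W_{j+1}^{(j)}(s_{j+1}\cdot)/n_{j+1}$. We claim that all the $Y_j$ are $\frac12$-standard when $s$ is large.

We have $Y_1=T_sX^{s/4}/\sigma(X)$. For fixed $\rho$, the argument of Lemma \ref{lem:clt} shows that $T_sX^\rho$ converges to $\sigma(X^\rho)\Phi$ as $s\to\infty$, in finite-dimensional distributions and in $p$-th moment. Together with \eqref{tail}, this shows that $Y_1$ converges to $\Phi$ in the same sense. Being local, it is $\frac12$-standard for large $s$.

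Suppose that $Y_1,\dots,Y_j$ are $\frac12$-standard. Then $T_r\N Y_j$ is $\frac14$-standard and $n_{j+1}\ge n_1(\sigma_\psi/(2\sqrt r))^j$. By \eqref{trunc},
\[
\|Y_{j+1}(0)-T_r\N Y_j(0)\|_p\le\frac{C\,C_X}{\sigma(X)}\,r\,s^{-1/2}\Big(\frac{C}{\sqrt r}\Big)^j .
\]
For large $r$ and then large $s$, this is as small as we wish, uniformly in $j$. Both processes are stationary and $3$-dependent, so the values of $\sigma(|\cdot|)$ are close as well. Hence $Y_{j+1}$ is $\frac12$-standard, and the claim follows.

\medskip\noindent$\bullet$ {\it Conclusion.}
Let $m\ge3$ and $j=\lceil3m/5\rceil$. Since $\N Y_j\in\G$,
\[
T_r\RG^{m-j-1}\N Y_j=W_m^{(j)}(s_m\cdot)/\widehat n_m
\]
for a constant $\widehat n_m\ge n_1(\sigma_\psi/(2\sqrt r))^{m-1}$. By \eqref{hat}, this process is within $O(r^{-2m/35})$ of $\widehat Z$ in $d_N$. By \eqref{trunc} for the layer $m-1$, and as in \eqref{sup},
\[
\widehat n_m^{-1}\,\E\sup_{0\le t\le N}|W_m(s_mt)-W_m^{(j)}(s_mt)|\lesssim r^{-3m/5}(C\sqrt r)^m\le r^{-m/20}
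\]
for large $r$. Therefore $d_N(W_m(s_m\cdot)/\widehat n_m,\widehat Z)\lesssim r^{-m/20}$. In particular,
\[
\overline S_m/\widehat n_m=\E|\widehat Z(0)|+O(r^{-m/20}).
\]
So $\overline S_m>0$ for large $m$. It is then positive for all $m$, because a vanishing layer makes all later layers vanish. Dividing the two estimates proves \eqref{rate}.

\subsection{Proof of Corollary \ref{cor}}

By definition,
\[
(\overline S_{m+1}/\overline S_m)\,Z_{m+1}=(|Z_m|\star\psi_r)(r\,\cdot).
\]
The right side is a Lipschitz function of $Z_m$ from $C[-r,rN]$ to $C[0,N]$. By \eqref{rate} and stationarity, $\overline S_{m+1}/\overline S_m=\lambda+O(r^{-m/20})$.

For $\xi\in\G$ and $Y^{k}=T_r\RG^k\xi$, we have $(|Y^k|\star\psi_r)(r\,\cdot)=\sigma(|Y^k|)r^{-1/2}Y^{k+1}$. Taking expected moduli and letting $k\to\infty$ gives $\sqrt r\,\lambda=\lim_k\sigma(|Y^k|)\ge\sigma_\psi/2$. Parts (a) and (b) follow. Part (d) follows from the uniformity in Lemma \ref{lem:clt}.

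For (c), let $\xi_*=|Z_*|-1$. It is centered and has a bounded, compactly supported covariance, so $g\mapsto\int g\,\xi_*$ is continuous from $L^2(\R)$ to $L^2(\Omega)$. Suppose that $Z_*$ is Gaussian. By (a), $\int g\,\xi_*$ is Gaussian for all $g$ in the real span of the translates of $\mathrm{Re}\,\psi_r(-\cdot)$ and $\mathrm{Im}\,\psi_r(-\cdot)$. One of these functions has a Fourier transform that is entire and not identically zero, so the span is dense in $L^2(\R)$.

Thus the integral of $\xi_*$ over any bounded interval is a centered Gaussian variable. It is also bounded below, so it vanishes. Then $\xi_*=0$, and hence $\lambda=0$, a contradiction.

\subsection{Proof of Theorem \ref{thm:square}}

Put $n=2^{m-1}$ and $s_m=r^{m-1}$. We have
\[
|\widetilde W_m(0)|\le\Big(C\sup_{[-2s_m,0]}|\widetilde W_1|\Big)^n .
\]
The supremum is that of a stationary Gaussian process with $C^1$ paths, so its expectation is $O(\sqrt m)$. Hence $|\widetilde W_m(0)|\le m^n$ with probability tending to one.

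For the lower bound on the mean, feed the network with a deterministic function $h$ in place of $dB$. Take $h$ real, supported in $[0,1]$, with $\|h\|_{L^2}=1$ and $\psi\star h\ne0$. The output $y_k$ of layer $k$ is supported in $[0,2s_k]$. With $\mu_k=\|y_k\|_{L^2}^2$,
\[
\|y_{k+1}-\mu_k\psi_{s_{k+1}}\|_{L^2}\le2r^{-1}\mu_ks_{k+1}^{-1/2}\|\psi'\|_{L^2}.
\]
For large $r$ this gives $\mu_{k+1}\ge c\mu_k^2/s_{k+1}$, so $2^{-k}\log\mu_k$ is bounded below. After translating $h$, we have $|y_m(0)|\ge c_1^n$, where $c_1>0$ does not depend on $m$.

The variable $\widetilde W_m(0)$ is a homogeneous polynomial of degree $n$ in the white noise. The kernel of its $n$-th chaos component takes the value $y_m(0)$ on $h^{\otimes n}$. Therefore $\|\widetilde W_m(0)\|_2\ge\sqrt{n!}\,c_1^n$. By hypercontractivity, polynomials of degree $n$ in Gaussian variables satisfy $\|\cdot\|_2\le C^n\|\cdot\|_1$ \cite[Chapter 5]{Janson}. So $\E|\widetilde W_m(0)|\ge(c_2\sqrt n)^n$ for some $c_2>0$. Since $m/\sqrt n\to0$, the theorem follows.

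\end{document}
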